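\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathfrak h}
\newcommand{\pt}{/\!/}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Charts and the rigidity of Malliavin calculus\\ on path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gross-Sobolev calculus on the path space of a compact Riemannian manifold is shown to have an atlas of charts modelled on Wiener space only when the manifold is flat. This answers a question of Elworthy and Li. The calculus is in fact rigid. For real analytic metrics, and for generic smooth ones, every measurable isomorphism of path spaces which preserves $\D^{2,1}$ is induced by an isometry of the universal covers, apart from its component in a Euclidean factor. This leads to a complete classification of such path spaces.
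\end{abstract}

\section{Malliavin calculus on $C_{x_0}M$ and the question of charts.}

\subsection{Notation}

Throughout, $M$ and $N$ are smooth compact connected Riemannian manifolds of positive dimension, without boundary. We write $C_{x_0}M$ and $C_{y_0}N$ for the spaces of continuous paths on $[0,T]$ from given base points, and $\mu$, $\nu$ for their Brownian motion measures. Using the same $T$ for both loses nothing, since a metric can be rescaled. Paths in $M$ are called $\sigma$ and paths in $N$ are called $\gamma$. On $C_{x_0}M$ the natural filtration is $(\F_t)$, Levi-Civita parallel translation is $\pt_t$, and the anti-development of $\sigma$ is $b$.

The Bismut tangent space $\HH_\sigma$ consists of the fields $v_t=\pt_t\kappa_t$ with $\kappa_0=0$ and
\[ |v|^2:=\int_0^T|\dot\kappa_t|^2dt<\infty . \]
This norm is uniformly equivalent to the damped norm of \cite{EL1}. Put $\ev_t(v)=v_t$.

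Paths are identified with their lifts $\tilde\sigma$, $\tilde\gamma$ to the universal covers. These have de Rham decompositions
\[ \tilde M=M_0\times M_1\times\dots\times M_I,\qquad \tilde N=N_0\times N_1\times\dots\times N_J, \]
where $M_0,N_0$ are Euclidean, possibly points, and the other factors are irreducible and not flat. The components $\sigma^i$ of $\tilde\sigma$ are independent Brownian motions from points $x_0^i$, and similarly for $\gamma^j$. Wiener space $C_0\R^m$, with Cameron-Martin space $H$, is thus the path space of a flat torus.

\subsection{Malliavin calculus on $C_{x_0}M$.}

For a smooth cylindrical function $f$ and a bounded adapted section $v=\pt\kappa$ of $\HH$, the integration by parts formula of \cite{Driver1} is
\begin{equation}\label{ibp}
\E\,df(v)=-\E\,f\Div v,\qquad \Div v=-\int_0^T\big\langle\dot\kappa_t+\tfrac12\pt_t^{-1}\mathrm{Ric}^\sharp v_t,\,db_t\big\rangle .
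\end{equation}
For $2\le p<\infty$ let $\D^{p,1}$ be the domain of the closure of $d$ in $L^p$. We use $\D^{\infty,1}$ to mean the Fr\'echet space $\bigcap_p\D^{p,1}$. The usual chain rule holds, and $df=0$ almost everywhere on $\{f=0\}$.

We also call $f(\tilde\sigma_{t_1},\dots,\tilde\sigma_{t_k})$ cylindrical if $f$ is smooth with $f$ and $df$ bounded. Such a function is in $\D^{\infty,1}$, with the expected derivative. To see this, replace $\sigma$ by a geodesic polygon with $O(\delta^{-1})$ time steps of length at most $\delta$, and cut off smoothly so that consecutive vertices are within the injectivity radius. The result is cylindrical on $M$ and has derivative $O(\delta^{-1})$. It agrees with the given function, together with its derivative, off a set of measure $O(\delta^{-1}e^{-c/\delta})$.

\subsection{Charts and isomorphisms.}

Fix $p\in[2,\infty]$. Call a set $V$ of paths \emph{quasi-open} if it has positive measure and, up to a null set, equals $\{\chi\ne0\}$ for some $\chi\in\D^{p,1}$. Non-empty open sets qualify, because bounded functions which are Lipschitz for the uniform distance lie in $\D^{\infty,1}$. Let $\D^{p,1}_V$ be the space of $f\in\D^{p,1}$ which vanish almost everywhere off $V$.

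Let $U\subset C_{x_0}M$ and $V\subset C_{y_0}N$ be quasi-open. A \emph{$\D^{p,1}$-isomorphism} $\Phi:U\to V$ is an almost surely defined measurable map with a measurable inverse, both preserving null sets, such that $f\mapsto f\circ\Phi$ is a bijection from $\D^{p,1}_V$ onto $\D^{p,1}_U$. Functions are extended by zero. We do not ask that $\Phi$ be continuous or adapted, or that it preserve the measure or any norm. If $U\subset C_0\R^m$ we call $\Phi$ a \emph{chart}.

Elworthy and Li asked whether a path space has local charts preserving its differentiability \cite[\S1.3]{EL1}; see also the introduction to \cite{EL2}. Lacking them, they based the calculus on It\^o maps, which pull $\D^{2,1}$ back into $\D^{2,1}$ but are not injective. The stochastic development is invertible but loses differentiability, see \cite{XDLi} and \cite{EL2}. Curvature makes the Bismut bundle non-integrable \cite{CM,Driver2}, and obstructs a naive exterior calculus \cite{EL3,EY}. On the other hand, Fang and Franchi \cite{FF} constructed a global chart for paths on a Lie group, with tangent spaces defined by a flat connection with torsion. We know of no earlier result which excludes all charts, or which compares the calculi over two curved manifolds. The Markov uniqueness questions of \cite{EL1} play no part in what follows.

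\section{Main results and the approach via It\^o maps.}

\subsection{Non-existence of charts.}

\begin{theorem}\label{T1}
Let $2\le p\le\infty$ and let $\Phi:U\to V\subset C_{y_0}N$ be a chart. Then for almost all $\gamma\in V$ the curvature tensor $R$ of $N$ vanishes at every point of $\gamma$.

Consequently $C_{y_0}N$ can be covered, up to a null set, by countably many charts if and only if $N$ is flat. If $R\neq0$ at $y_0$ there is no chart at all.
\end{theorem}

\subsection{Rigidity.}

At a point $y$ of a Riemannian manifold let $\h_y$ be the span of the endomorphisms $(\nabla^k_{z_1,\dots,z_k}R)(u,v)$ of the tangent space, for $k\ge0$. This is a Lie algebra, the infinitesimal holonomy algebra \cite[III.9]{KN}. Call $N$ \emph{regular} if, for each $j\ge1$, the algebra $\h_y$ of $N_j$ acts irreducibly for almost all $y\in N_j$. The following manifolds are regular.
\begin{enumerate}
\item[(i)] All real analytic ones, since $\h_y$ is then the holonomy algebra \cite[II.10]{KN}. This includes locally symmetric spaces and Einstein manifolds.
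\item[(ii)] Those of positive, or of negative, sectional curvature.
\item[(iii)] Those whose curvature operator is invertible almost everywhere. In dimension at least two this holds for a generic smooth metric, by jet transversality.
\end{enumerate}

\begin{theorem}\label{T2}
Let $M$ and $N$ be regular, $2\le p\le\infty$, and let $\Phi:C_{x_0}M\to C_{y_0}N$ be a $\D^{p,1}$-isomorphism.
\begin{enumerate}
\item[A.] We have $I=J$. After renumbering the factors there are isometries $\phi^j_t:M_j\to N_j$, continuous in $t\in(0,T]$, such that almost surely
\[ \Phi(\sigma)^j_t=\phi^j_t(\sigma^j_t),\qquad 0<t\le T,\quad 1\le j\le J . \]
\item[B.] If $p<\infty$ then $\phi^j_t$ does not depend on $t$, and it sends $x^j_0$ to $y^j_0$.
\end{enumerate}
\end{theorem}

Part B does not extend to $p=\infty$, as a smooth path of rotations of a sphere shows.

\begin{theorem}\label{T3}
For regular $M$ and $N$ and $2\le p\le\infty$, the spaces $C_{x_0}M$ and $C_{y_0}N$ are $\D^{p,1}$-isomorphic if and only if both of the following hold:
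\begin{enumerate}
\item[(i)] $M_1\times\dots\times M_I$ and $N_1\times\dots\times N_J$ are isometric as pointed manifolds;
\item[(ii)] $M_0$ and $N_0$ are either both trivial or both non-trivial.
\end{enumerate}
\end{theorem}

For example, the path spaces of round spheres of different radii, in dimension at least two, are not isomorphic. If $M$ is regular and $M_0$ is trivial, the $\D^{2,1}$-automorphisms of $C_{x_0}M$ are just the isometries of $\tilde M$ fixing the base point, and so form a compact Lie group.

Nothing like this holds in finite dimensions, where every diffeomorphism of compact manifolds preserves $W^{1,2}$. There one recovers the metric by asking that the heat semigroups be intertwined \cite{ABE}. Here the domain of the Dirichlet form is enough. The closest analogue seems to be the rigidity of maps between Carnot groups found by Pansu \cite{Pansu}, see also \cite{KMX}, with curvature in the role of the Lie bracket.

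Theorem \ref{T1} holds for every $N$, but we have not removed the regularity assumption from the other two.

\begin{problem}
Does Theorem \ref{T3} hold for all smooth metrics, for example when $M$ is not flat but has a flat open subset?
\end{problem}

\subsection{The approach.}

An isomorphism has a derivative $T\Phi$. It must send commuting vector fields to pairs on which the curvature vanishes, and this gives Theorem \ref{T1}. A vector field supported before a given time commutes with suitable ones supported after it. From this we find that the derivative of $\Phi(\sigma)^j_s$ sees only one time $\tau$, which may be random. Intertwining by an It\^o map moves the problem to Wiener space, where exterior calculus is available, and shows that $\tau$ is not random. Quadratic variation then forces the resulting maps of manifolds to be isometries.

\section{The proofs.}

\subsection{The derivative of an isomorphism.}

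\begin{lemma}\label{Lder}
Let $\Phi:U\to V$ be a $\D^{p,1}$-isomorphism. For almost all $\sigma\in U$ there is a bounded invertible operator $T_\sigma\Phi:\HH_\sigma\to\HH_{\Phi(\sigma)}$ such that $d(f\circ\Phi)=df\circ T\Phi$ on $U$ for $f\in\D^{p,1}_V$. There are finite $C,q$ such that, for all measurable $g\ge0$,
\begin{equation}\label{K}
\int_U|T\Phi|^2\,g\circ\Phi\,d\mu\le C\|g\|_{L^q(\nu)} .
\end{equation}
If $p<\infty$ then also, for $f\in\D^{p,1}_V$,
\begin{equation}\label{Kp}
\int_U|d(f\circ\Phi)|^p\,g\circ\Phi\,d\mu\le C\int_V|df|^p g\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
We may suppose $V=\{\chi>0\}$ with $\chi\in\D^{p,1}$ and $0\le\chi\le1$. By the closed graph theorem there are finite $C,q$, with $2\le 2q\le p$, such that $\|f\circ\Phi\|_{\D^{2,1}}\le C\|f\|_{\D^{2q,1}}$ on $\D^{p,1}_V$. Take $f_k,g_k\in\D^{p,1}_V$ with the $g_k$ bounded, and apply this to
\[ f=\lambda^{-1}\sum_{k=1}^n g_k\sin(\lambda f_k+\vartheta_k). \]
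Square, average over independent uniform phases $\vartheta_k$, and let $\lambda\to\infty$. This gives
\begin{equation}\label{phase}
\int_U\sum_k(g_k\circ\Phi)^2|d(f_k\circ\Phi)|^2d\mu\le 2C^2\Big\|\sum_k|g_k|\,|df_k|\Big\|^2_{L^{2q}} .
\end{equation}
Every bounded measurable function on $V$ is an almost sure limit of a uniformly bounded sequence of functions $(1-e^{-l\chi})f$ with $f$ cylindrical. So (\ref{phase}) holds for all measurable $g_k$ on $V$. The same argument with $n=1$ and the $\D^{p,1}$ norm on both sides gives (\ref{Kp}).

Now let $f_1,f_2,\dots$ enumerate a dense $\mathbb Q$-linear subspace of $\D^{p,1}_V$. By (\ref{phase}), $d(f_k\circ\Phi)=0$ where $|df_k|\circ\Phi=0$. Put $K_k=|d(f_k\circ\Phi)|/(|df_k|\circ\Phi)$, with $0/0=0$. As $\Phi$ is invertible we can partition $V$ into sets $V_1,\dots,V_n$ with $K_k=\max_{l\le n}K_l$ on $\Phi^{-1}V_k$. Take $g_k=\sqrt g/|df_k|$ on $V_k\cap\{df_k\ne0\}$ and zero elsewhere. Letting $n\to\infty$ gives (\ref{K}) with $K=\sup_kK_k$ in place of $|T\Phi|$.

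For almost all $\gamma\in V$ the $(df_k)_\gamma$ are dense in $\HH_\gamma^*$, because their closure contains $\chi\,df=d(\chi f)-f\,d\chi$ for any given countable family of cylindrical $f$. So $df_k\mapsto d(f_k\circ\Phi)$ extends to an operator of norm $K$. Let $T\Phi$ be its adjoint. The chain rule extends from the $f_k$ by density. The same construction for $\Phi^{-1}$ gives an inverse of $T\Phi$.
\end{proof}

\subsection{Commuting vector fields.}

For a bounded adapted section $u$ of $\HH$ and cylindrical $\psi$ we have $\Div(\psi u)=\psi\Div u+d\psi(u)\in L^2$. Say that two such sections $u,v$ \emph{commute} if
\begin{equation}\label{comm}
\E\big[\psi\,(dG\wedge dF)(u,v)\big]=\E\big[G\,dF(u)\Div(\psi v)-G\,dF(v)\Div(\psi u)\big]
\end{equation}
for all cylindrical $\psi$ and all bounded $F,G\in\D^{2,1}$.

\begin{lemma}\label{Lcomm}
Let $h,k$ be non-random paths of finite energy starting at $0$. The following pairs commute.
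\begin{enumerate}
\item[(a)] $u=\pt h$ and $v_t=k_t\,\pt_t\pt_r^{-1}Z(\sigma_r)$, where $h=0$ on $[r,T]$, $k$ is real valued with $k=0$ on $[0,r]$, and $Z$ is a smooth vector field on $M$.
\item[(b)] $u=\pt h$ and $v=\pt k$, where $h$ is tangent to one factor $M_i$ and $k$ to the product of the others.
\item[(c)] $u=\pt h$ and $v=\pt k$, where both are tangent to $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $uF$ for $dF(u)$. By approximation we may take $F,G,\psi$ to be given by compactly supported smooth functions of finitely many $\tilde\sigma_t$. In case (c), $uF$ and $vF$ are cylindrical and $uvF=vuF$, so (\ref{comm}) follows from (\ref{ibp}).

In case (a) we may also suppose $F=F^-F^+$, where $F^-$ involves only times $t\le r$ and $F^+$ only times $t\ge r$, and likewise for $G$ and $\psi$. Formula (\ref{ibp}) for $v$ remains true when both integrands are multiplied by a bounded $\F_r$-measurable function, since that multiple of $v$ is adapted. Formula (\ref{ibp}) for $u$, with $f$ involving only times $t\le r$, remains true when both integrands are multiplied by a bounded function of $\tilde\sigma|_{[r,T]}$. Indeed $\Div u$ is $\F_r$-measurable, so the Markov property reduces this to functions of $\tilde\sigma_r$. These can be taken smooth, and are then killed by $u$.

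Apply the formula for $u$ to $\psi^-G^-F^-$ with the multiplier $\psi^+G^+vF^+$, and the formula for $v$ to $\psi^+G^+F^+$ with the multiplier $\psi^-G^-uF^-$. We get
\begin{align*}
\E[\psi\,uG\,vF]&=-\E[G\,vF\Div(\psi u)]-\E[\psi G\,uF^-\,vF^+],\\
\E[\psi\,vG\,uF]&=-\E[G\,uF\Div(\psi v)]-\E[\psi G\,uF^-\,vF^+].
\end{align*}
Subtraction gives (\ref{comm}). Case (b) is the same, with independence of the factors in place of the Markov property.
\end{proof}

\subsection{To prove Theorem \ref{T1}.}

The next lemma is an explicit form of the failure of exterior differentiation to be closable.

\begin{lemma}\label{Lforms}
Let $S$ be a smooth section of $\mathrm{End}(TN)$ and $0<s\le T$. There are smooth cylindrical one-forms $\alpha_n$ on $C_{y_0}N$ such that $\alpha_n\to0$ and $d\alpha_n\to\Xi$, where
\[ \Xi(u,v)=\int_0^s\operatorname{trace}\big(S^*R(u_t,v_t)\big)\,dt . \]
Convergence is in the operator norm of forms on $\HH$, in $L^q(\nu)$ for every $q<\infty$.
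\end{lemma}

\begin{proof}
Embed $N$ isometrically in a Euclidean space and let $P(y)$ be the orthogonal projection onto $T_yN$. On $N\times N$ pull back $TN$, with its connection, by the first projection. This bundle has the section $w(y,y')=P(y)(y'-y)$. Put $\theta=\langle Sw,\nabla w\rangle$. For $\mathbf u=(u,u')$ and $\mathbf v=(v,v')$,
\begin{equation}\label{dtheta}
d\theta(\mathbf u,\mathbf v)=\langle\nabla_{\mathbf u}(Sw),\nabla_{\mathbf v}w\rangle-\langle\nabla_{\mathbf v}(Sw),\nabla_{\mathbf u}w\rangle+\langle Sw,R(u,v)w\rangle .
\end{equation}
Since $P\,dP\,P=0$ and the normal part of $y'-y$ is $O(|y'-y|^2)$,
\[ \nabla_{\mathbf v}w=P(y)(v'-v)+O(|y'-y|^2|v|). \]

Let $\delta=s/n$ and $s_i=i\delta$. Let $\alpha_n$ be the sum over $i<n$ of the pull-backs of $\theta$ by $\gamma\mapsto(\gamma_{s_i},\gamma_{s_{i+1}})$, and let $w_i$ be the corresponding pull-backs of $w$. Parallel translation satisfies $d\pt_t=dP(\circ d\gamma_t)\pt_t$, and
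\[ P(\gamma_{s_i})\,dP_{\gamma_t}(\cdot)\pt_t=\big(P(\gamma_{s_i})-P(\gamma_t)\big)\,dP_{\gamma_t}(\cdot)\pt_t . \]
So the Burkholder-Davis-Gundy inequality shows that $P(\gamma_{s_i})(\pt_{s_{i+1}}-\pt_{s_i})$ is $O(\delta)$ in each $L^q$. Thus for all $v=\pt\kappa\in\HH_\gamma$,
\[ |\nabla_vw_i|\le|\kappa_{s_{i+1}}-\kappa_{s_i}|+\epsilon_i|v|,\qquad \|\epsilon_i\|_{L^q}\le C_q\delta . \]
It follows that $\sum_i|\nabla_vw_i|^2\le\epsilon^2|v|^2$, where $\epsilon^2=2(\delta+\sum\epsilon_i^2)$ is $O(\delta)$ in each $L^q$. Also $W^2:=\sum|w_i|^2$ is bounded in each $L^q$.

By Cauchy-Schwarz, $|\alpha_n|\le CW\epsilon$, and the first two terms of (\ref{dtheta}) contribute at most $C(W+\epsilon)\epsilon$ to $|d\alpha_n|$. For the last term, place the mass $\pt_{s_i}^{-1}w_i\otimes\pt_{s_i}^{-1}w_i$ at each $s_i$. These measures converge weakly, in probability, to $\mathrm{Id}\,dt$ on $[0,s]$. The unit ball of $\HH_\gamma$ is equicontinuous, so the last term converges to $\Xi$ in operator norm, in probability. It is bounded by $CW^2$, so it converges in $L^q$.
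\end{proof}

\begin{proposition}\label{Pcurv}
Let $\Phi:U\to V$ be a $\D^{p,1}$-isomorphism and let $u,v$ commute. Put $\bar u=T\Phi(u)$ and $\bar v=T\Phi(v)$. Then almost surely on $U$,
\[ (\nabla^kR)(\bar u_s,\bar v_s)=0\qquad\text{for all }s\in[0,T]\text{ and }k\ge0 . \]
\end{proposition}

\begin{proof}
Take $\chi$ as in the proof of Lemma \ref{Lder}. Each $\alpha_n$ is a finite sum of forms $g\,df$ with $f,g$ cylindrical, and
\[ \chi^3g\,df=\chi^2g\,d(\chi f)-\chi^2gf\,d\chi . \]
So $\chi^3\alpha_n$ is a finite sum $\sum G\,dF$ with $F,G$ bounded elements of $\D^{p,1}_V$. By the product rule, $\sum dG\wedge dF=\chi^3d\alpha_n+3\chi^2d\chi\wedge\alpha_n$. Apply (\ref{comm}) to the functions $F\circ\Phi$ and $G\circ\Phi$, and sum:
\begin{multline*}
\int_U\psi\,\big(\chi^3d\alpha_n+3\chi^2d\chi\wedge\alpha_n\big)(\bar u,\bar v)\,d\mu\\
=\int_U\big[(\chi^3\alpha_n)(\bar u)\Div(\psi v)-(\chi^3\alpha_n)(\bar v)\Div(\psi u)\big]d\mu .
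\end{multline*}
By (\ref{K}) and Lemma \ref{Lforms}, $\alpha_n(\bar u)$ and $\alpha_n(\bar v)$ tend to $0$ in $L^2(U)$, and $d\alpha_n(\bar u,\bar v)\to\Xi(\bar u,\bar v)$ in $L^1(U)$. Also $d\chi(\bar u),d\chi(\bar v)\in L^2(U)$. As $\psi$ is arbitrary, $\Xi(\bar u,\bar v)=0$ almost surely on $U$. Let $s$ run through the rationals, and $S$ through a finite family spanning each fibre. By continuity in $s$ we obtain the case $k=0$.

For the induction step let $\Theta=\nabla^kR$, and read all tensors along $\gamma$ in the parallel frame. Then $\Theta_s$ is a semimartingale whose martingale part is the integral of $\nabla\Theta$ against the anti-development. Along a fixed sequence of partitions its quadratic covariation measures converge weakly for $\nu$-almost all $\gamma$. Fix such a $\gamma$, and let $\bar u,\bar v$ be \emph{any} elements of $\HH_\gamma$ with $\Theta_s(\bar u_s,\bar v_s)=0$ for all $s$. Then
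\[ \sum_i\big|(\Theta_{s_{i+1}}-\Theta_{s_i})(\bar u_{s_i},\bar v_{s_i})\big|^2\longrightarrow\int_0^T|(\nabla\Theta)_s(\bar u_s,\bar v_s)|^2ds . \]
The left side is at most a constant times the sum of the squared increments of $\bar u\otimes\bar v$. This tends to $0$, since $\bar u\otimes\bar v$ is continuous and of bounded variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
On $C_0\R^m$ any two constant $H$-vector fields commute, by Lemma \ref{Lcomm}(c). Using a countable dense subset of $H$, we see that almost surely $R(T\Phi(h)_s,T\Phi(k)_s)=0$ for all $h,k\in H$ and all $s$. For $s>0$ the map $h\mapsto T\Phi(h)_s$ is onto. So $R$ vanishes along $\gamma$.

If $N$ is not flat, the paths which meet $\{R\ne0\}$ form a set of positive measure, and it meets each chart in a null set. If $N$ is flat, the covering map gives a global chart.
\end{proof}

\subsection{The derivative sees only one time.}

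From now on $\Phi:C_{x_0}M\to C_{y_0}N$ is a $\D^{p,1}$-isomorphism, $M$ and $N$ are regular, and $\gamma=\Phi(\sigma)$.

\begin{lemma}\label{Lalg}
Let $j\geq1$ and suppose $\h_y$ acts irreducibly on $T_yN_j=W_1+W_2$. If $(\nabla^kR)(W_1,W_2)=0$ for all $k$, then $W_1=0$ or $W_2=0$.
\end{lemma}

\begin{proof}
Each $\mathsf R=\nabla^k_{z_1,\dots,z_k}R$ has the symmetries of a curvature tensor. Let $\h_i$ be the span of all the $\mathsf R(W_i,W_i)$, so that $\h_y=\h_1+\h_2$. The first Bianchi identity gives $\h_1W_2=\h_2W_1=0$, and pair symmetry gives $\langle\h_yW_1,W_2\rangle=0$. For $\xi_i\in\h_i$ and $w_i\in W_i$ we have $[\xi_1,\xi_2]\in\h_y$, so
\[ 0=\langle[\xi_1,\xi_2]w_1,w_2\rangle=\langle\xi_1w_1,\xi_2w_2\rangle . \]
Thus the subspaces $V_i=\h_iW_i=\h_i(T_yN_j)$ are orthogonal. By skew-symmetry $\h_2V_1=\h_1V_2=0$, so both are invariant, and one of them is zero. If $V_1=0$ then $\h_yW_1=0$. Since $\dim N_j\ge2$, irreducibility gives $W_1=0$.
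\end{proof}

\begin{proposition}\label{Pone}
Fix $j\ge1$ and $s\in(0,T]$. For almost all $\sigma$ there are $\tau\in(0,T]$ and a surjective linear map $A:T_{\sigma_\tau}M\to T_{\gamma^j_s}N_j$ such that
\[ T\Phi(v)^j_s=A\,v_\tau,\qquad v\in\HH_\sigma . \]
The map $A$ vanishes on the tangent spaces of all the de Rham factors except one, and that one is not $M_0$.
\end{proposition}

\begin{proof}
Let $Lv=T\Phi(v)^j_s$. Almost surely $L$ is onto and Lemma \ref{Lalg} applies at $\gamma_s^j$. For rational $r\in(0,T)$ let $\HH_r^-$ and $\HH_r^+$ consist of the $v$ vanishing on $[r,T]$ and on $[0,r]$ respectively. Put $W_r^\pm=L\HH^\pm_r$. Countably many of the fields in Lemma \ref{Lcomm}(a) span dense subspaces of $\HH^\pm_r$. So Proposition \ref{Pcurv} gives $(\nabla^kR)(W^-_r,W^+_r)=0$ for all $k$ and all rational $r$, almost surely.

The spaces $W^-_r$ increase with $r$ and the $W_r^+$ decrease. If $r<r'$ then $\HH^-_{r'}+\HH^+_r=\HH_\sigma$. For all but finitely many $r$ we have $W^-_{r'}=W^-_r$ for some $r'>r$, and therefore $W^-_r+W^+_r$ is the whole tangent space. By Lemma \ref{Lalg} one of the two is then zero.

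Let $\tau=\sup\{r:W_r^-=0\}$, with $\sup\emptyset=0$. Then $W^-_r=0$ for $r<\tau$ and $W^+_r=0$ for $r>\tau$. So $L$ kills every $v$ vanishing near $\tau$, and by continuity it kills $\ker\ev_\tau$. Hence $\tau>0$ and $L=A\circ\ev_\tau$. Both $\tau$ and $A$ are measurable in $\sigma$.

By Lemma \ref{Lcomm}(b) we can apply Lemma \ref{Lalg} to $A(TM_i)$ and $A((TM_i)^\perp)$ for each $i$. So $A$ is non-zero on just one factor. If that were $M_0$, Lemma \ref{Lcomm}(c) would give $\h_{\gamma^j_s}=0$.
\end{proof}

\subsection{Intertwining by It\^o maps.}

Embed $M$ isometrically in $\R^m$ and let $X(x):\R^m\to T_xM$ be the orthogonal projection. On $\Omega=C_0\R^m$, with Wiener measure $\mathbb P$ and filtration $(\mathcal B_t)$, solve $dx_t=X(x_t)\circ dB_t$ from $x_0$. Let $\I(\omega)=x_\cdot(\omega)$ be the It\^o map. It sends $\mathbb P$ to $\mu$.

We use a smooth version of $h\mapsto\I(\omega+h)$, as in \cite{Bismut}. Let $\xi_t=\xi_t(\cdot,\omega)$ be the solution flow of diffeomorphisms. For $h\in H$ solve
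\[ \dot c_t=(T_{c_t}\xi_t)^{-1}X(\xi_t(c_t))\dot h_t,\qquad c_0=x_0, \]
and put $y^\omega_t(h)=\xi_t(c_t)$. This is smooth in $h$. For each $h$, It\^o's formula gives $y^\omega(h)=\I(\omega+h)$ almost surely, and so also $y^{\omega+h}=y^\omega(h+\cdot)$ almost surely. The derivative is
\begin{equation}\label{dy}
(dy^\omega_t)_h(k)=Q_t\int_0^tQ_r^{-1}X(y^\omega_r(h))\dot k_r\,dr,
\end{equation}
where the linear maps $Q_t=Q_t(\omega,h)$ are invertible and continuous in $t$. At $h=0$ this is the Malliavin derivative $T_\omega\I_t$. A \emph{slice} is a set $\omega+E$ with $E\subset H$ finite dimensional.

The next lemma is a case of the intertwining theorem of \cite{EL2}, which builds on \cite{AE}. We give the short proof.

\begin{lemma}\label{Lito}
Suppose $F\in\D^{2,1}(C_{x_0}M)$ and $dF=a\circ\ev_\tau$, with $a$ and $\tau$ measurable. For each finite dimensional $E\subset H$, the function $F\circ\I$ is in $W^{1,2}_{\rm loc}$ on almost all slices $\omega+E$, with derivative $a\circ T\I_\tau$.
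\end{lemma}

\begin{proof}
By \cite{ELL}, see also \cite[\S3.1]{EL2}, $v=T\I(h)$ satisfies the covariant It\^o equation
\[ Dv_t=\nabla_{v_t}X(\tilde\pt_t\,d\beta_t)-\tfrac12\mathrm{Ric}^\sharp v_t\,dt+X(x_t)\dot h_t\,dt . \]
Here $\tilde\pt_t$ is an orthogonal transformation determined by $x_\cdot$, and $\beta$ is a Brownian motion independent of $x_\cdot$. Condition on $x_\cdot$. Gronwall's lemma gives $\sup_t\E\{|v_t|^2\,|\,x_\cdot\}\le C|h|^2$.

Let $\ell$ be a finite linear combination of evaluations, with times and coefficients depending only on $x_\cdot$. Then $\ell(v)=\int\langle\lambda_t,Dv_t\rangle$, where $\lambda$ depends only on $x_\cdot$ and $\int|\lambda_t|^2dt=|\ell|^2_{\HH^*}$. Hence
\[ \E\{|\ell(v)|^2\,|\,x_\cdot\}\le C|\ell|_{\HH^*}^2|h|^2 . \]
Take cylindrical $f_n\to F$ in $\D^{2,1}$ and $\ell=df_n-a\circ\ev_\tau$. We find that $d(f_n\circ\I)(h)\to a(T\I_\tau h)$ in $L^2$. The $f_n\circ\I$ are smooth on slices, so Fubini's theorem completes the proof.
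\end{proof}

Fix $r\in(0,T]$. Write $H=H^-\oplus H^+$, where $\dot h$ is supported in $[0,r]$ for $h\in H^-$ and in $[r,T]$ for $h\in H^+$. Choose an orthonormal basis $h_1,h_2,\dots$ of $H^-$ and let $E_l$ be the span of its first $l$ elements. Near a point at which $y^\omega_r|_{E_l}$ is a submersion, $E_l$ has product coordinates $(y,z)$ with $y=y^\omega_r(h)$.

Call a measurable $G:\Omega\to\R$ \emph{basic} if, for every $l$ and almost all $\omega$, the function $h\mapsto G(\omega+h)$ is almost everywhere independent of $z$ in all such coordinate boxes. The condition on $\omega$ is measurable, since it can be tested by countably many integrals of $\arctan G$. A Borel function of countably many basic functions is basic.

The following is a form of the irreducibility of pinned path spaces, cf.\ \cite{Aida}, for functions which are only measurable.

\begin{lemma}\label{Lfibre}
If $G$ is bounded, basic and $\mathcal B_r$-measurable, then $G=g(\tilde x_r)$ almost surely for some Borel function $g$ on $\tilde M$. If also $G$ is in $W^{1,2}_{\rm loc}$ on almost all slices, then $g\in W^{1,2}_{\rm loc}(\tilde M)$.
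\end{lemma}

\begin{proof}
Let $e^\omega(h)\in\tilde M$ be the value at time $r$ of the lift of $y^\omega(h)$. By (\ref{dy}), $e^\omega:H^-\to\tilde M$ is a submersion. We claim that its fibres are non-empty and path connected. The map $h\mapsto c$, into the finite energy paths on $[0,r]$ from $x_0$, has affine fibres and the continuous right inverse
\[ c\mapsto\int_0^\cdot X(\xi_t(c_t))^*\,T\xi_t(\dot c_t)\,dt . \]
Moreover $e^\omega(h)=\tilde\xi_r(\tilde c_r)$, where the lift $\tilde\xi_r$ is a diffeomorphism of $\tilde M$. The finite energy paths in $\tilde M$ with given ends form a non-empty path connected space. This proves the claim.

Let $\mathfrak m$ be the law on $H^-$ of $\sum2^{-k}\zeta_kh_k$, with $\zeta_k$ independent standard Gaussians. It has full support and is quasi-invariant under each $E_l$. Under $\mathbb P\otimes\mathfrak m$ the law of $\omega+h$ is equivalent to $\mathbb P$. So for almost all $\omega$ the function $G^\omega(h)=G(\omega+h)$ has the property in the definition of basic on $\mathfrak m$-almost all translates of each $E_l$. Fix such an $\omega$.

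Given a point of $H^-$, choose $\dim M$ of the basis vectors which $de^\omega$ maps to a basis there. Let $Z$ be the closed span of the others, and $z$ the component of $h$ in $Z$. Then $h\mapsto(e^\omega(h),z)$ maps a neighbourhood $O$ of the point diffeomorphically onto a product of balls $D\times D'\subset\tilde M\times Z$. It takes $\mathfrak m$ to a measure equivalent to $\mathrm{vol}\otimes\mathfrak m_Z$.

Let $\pi_l$ be the projection onto $E_l^\perp$. The slices of $D'$ are convex, so for all large $l$ we have $G^\omega=g_l(y,\pi_lz)$ almost everywhere on $D\times D'$, for some measurable $g_l$ on $D\times Z$. For each $y$ the function $\limsup_lg_l(y,\pi_lz)$ is a tail function of $z$. By Kolmogorov's zero-one law, $G^\omega=g_O\circ e^\omega$ almost everywhere on $O$, for some function $g_O$ on $D$.

If $h\in O\cap O'$ then $g_O=g_{O'}$ almost everywhere near $e^\omega(h)$. So this germ is constant along each fibre, by connectedness. The $g_O$ therefore patch together to give $g_\omega$ on $\tilde M$, with $G^\omega=g_\omega\circ e^\omega$ $\mathfrak m$-almost everywhere.

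The function $g_\omega$ is the density of $e^\omega_*(G^\omega\mathfrak m)$ with respect to $e^\omega_*\mathfrak m$, and $e^\omega_*\mathfrak m$ is equivalent to volume. So it is a $\mathcal B_r$-measurable function of $\omega$. For $k\in\bigcup E_l$ we have $e^{\omega+k}=e^\omega(k+\cdot)$, and so $g_{\omega+k}=g_\omega$, almost surely. A function on $C_0([0,r];\R^m)$ which is invariant under a dense subspace of the Cameron-Martin space is almost surely constant. Thus $g_\omega=g$ does not depend on $\omega$, and $G=g(\tilde x_r)$.

Finally, the product neighbourhoods above show that each point of $\tilde M$ is the image of a regular point of $e^\omega|_{E_l}$ for some $l$. In coordinates $(y,z)$ there we have $G=g(y)$, which gives the last assertion.
\end{proof}

\subsection{The time is not random.}

We need an observation which underlies the splitting theorem for Sobolev maps in \cite{KMSX}.

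\begin{quote}
$(*)$ Let $F,F'\in W^{1,2}_{\rm loc}$ on a connected product domain with three groups of coordinates $y,z,w$, and put $\eta=dF\wedge dF'$. Suppose all the components $\eta(\partial_z,\partial_w)$ vanish. Then the $\eta(\partial_z,\partial_{z'})$ are independent of $w$, and the $\eta(\partial_w,\partial_{w'})$ are independent of $z$.
\end{quote}
This holds because $\eta$ is locally integrable and $d\eta=0$ in the sense of distributions.

\begin{proposition}\label{Pdet}
In Proposition \ref{Pone} the time $\tau=\tau(s)$ and the factor $M_i$ are not random. There is a Borel map $\phi_s:M_i\to N_j$ with $\gamma^j_s=\phi_s(\sigma^i_{\tau(s)})$ almost surely. For $f\in C_c^\infty(N_j)$ we have $f\circ\phi_s\in W^{1,2}_{\rm loc}$, and its derivative at $\sigma^i_{\tau(s)}$ is $df\circ A$.
\end{proposition}

\begin{proof}
Work on $\Omega$, with $\sigma=\I(\omega)$. By Lemma \ref{Lito} the functions $F_f=f(\gamma^j_s)$ have derivative $df\circ A\circ T\I_\tau$ on slices. Let $\eta$ run through the forms $dF_f\wedge dF_{f'}$, with $f,f'$ in a countable $C^1$-dense family. Every $\eta$ vanishes on $\ker T\I_\tau$. Since $A$ is onto and $\dim N_j\ge2$, some $\eta$ is non-zero on any subspace which $T\I_\tau$ maps onto $T_{x_\tau}M$.

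Fix $r\in(0,T)$ with $\mathbb P(\tau=r)=0$. By (\ref{dy}), up to null sets,
\begin{align}
\{\tau>r\}&=\{\text{some $\eta$ is non-zero on }H^+\},\label{plus}\\
\{\tau<r\}&=\{\text{some $\eta$ is non-zero on }H^-\cap\ker T\I_r\}.\label{minus}
\end{align}
Consider a slice $\omega+(E_l\oplus E')$ with $E'\subset H^+$. Use coordinates $(y,z)$ on $E_l$ as before, and linear coordinates $w$ on $E'$. By (\ref{dy}), $dy^\omega_t(\partial_z)=0$ for $t\ge r$ and $dy^\omega_t(\partial_w)=0$ for $t\le r$. Whatever the value of $\tau$, it follows that $\eta(\partial_z,\partial_w)=0$. So $(*)$ applies.

The second conclusion of $(*)$ and Fubini's theorem show that $\eta(k,k')$ is basic for $k,k'\in H^+$. By (\ref{plus}), $1_{\{\tau>r\}}$ is basic.

Let $\Lambda_l$ be the event that $T\I_r|_{E_l}$ is onto and some $\eta$ is non-zero on $E_l\cap\ker T\I_r$. The first conclusion of $(*)$ shows that $\Lambda_l$ is invariant under translation by $H^+$, and so lies in $\mathcal B_r$. The union of the spaces $E_l\cap\ker T\I_r$ is dense in $H^-\cap\ker T\I_r$. By (\ref{minus}), $\{\tau<r\}=\bigcup\Lambda_l\in\mathcal B_r$.

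Lemma \ref{Lfibre} now gives a Borel set $\Gamma_r\subset\tilde M$ with $\{\tau>r\}=\{\tilde x_r\in\Gamma_r\}$ almost surely. For two such times $r<r'$, the event $\{\tilde x_r\notin\Gamma_r,\ \tilde x_{r'}\in\Gamma_{r'}\}$ is null. The heat kernel is strictly positive, so either $\mathbb P(\tau>r)=1$ or $\mathbb P(\tau>r')=0$. Therefore $\tau$ is almost surely constant.

Now take $r=\tau$. Each $F_f$ has zero derivative along $H^+$ and along $\partial_z$. So it is $\mathcal B_r$-measurable and basic. By Lemma \ref{Lfibre}, $\gamma^j_s=\phi_s(\tilde\sigma_\tau)$ for a Borel map $\phi_s:\tilde M\to N_j$, and $f\circ\phi_s\in W^{1,2}_{\rm loc}$. The chain rule on slices identifies its derivative as $df\circ A$.

Finally apply $(*)$ on $\tilde M$ to the forms $d(f\circ\phi_s)\wedge d(f'\circ\phi_s)$, with $z$ in $M_i$ and $w$ in the other factors. The mixed components vanish by Proposition \ref{Pone}. So the set where $A$ is non-zero on $TM_i$ does not depend on $w$, while its complement does not depend on $z$. It is therefore null or of full measure. Hence the factor is not random, and $\phi_s$ depends only on that factor.
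\end{proof}

\subsection{To prove Theorem \ref{T2}A.}

Fix $j\ge1$. For almost all $\sigma$, the operator $v\mapsto T\Phi(v)^j_s$, read in the parallel frame, is norm continuous in $s$. Let $s_n\to s>0$. Almost surely the operators at $s_n$ and $s$ all have the form $A\circ\ev_\tau$ with $A\neq0$ and $\tau>0$. Such an operator is represented by the function $A\,1_{[0,\tau]}$ in $L^2[0,T]$. It follows that $\tau(s_n)\to\tau(s)$ and that the maps $A$ converge. So $\tau$ is continuous on $(0,T]$ and the index $i$ does not depend on $s$.

Apply the same results to $\Phi^{-1}$ and the factor $M_i$. We obtain $j'$, $\hat\tau$ and $\hat\phi_t$ with $\sigma^i_t=\hat\phi_t(\gamma^{j'}_{\hat\tau(t)})$. Then $\gamma^j_s$ is a function of $\gamma^{j'}_{\hat\tau\tau(s)}$. These two variables have a joint density unless they are the same, so $j'=j$ and $\hat\tau\tau(s)=s$. By symmetry $j\mapsto i$ is a bijection, and we renumber so that $i=j$. Also $\tau$ is a homeomorphism of $(0,T]$, necessarily increasing, with inverse $\hat\tau$. The maps $\phi_s$ and $\hat\phi_{\tau(s)}$ are inverse to each other almost everywhere.

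Take $f\in C_c^\infty(N_j)$ with $|df|\le1$ and put $F_s=f(\gamma^j_s)$. Define $a_s\in T_{x_0}M$ by
\[ \langle a_s,e\rangle=\tau(s)^{-1}\,df\big(T\Phi(t\mapsto t\pt_te)^j_s\big). \]
This is continuous in $s\in(0,T]$, almost surely and, by (\ref{K}), in $L^1$. For each $s$ it is almost surely $\pt_{\tau(s)}^{-1}\nabla(f\circ\phi_s)(\sigma^j_{\tau(s)})$. So $a_s$ and $F_s$ are $\F_{\tau(s)}$-measurable. We claim that almost surely, for all $0<s<s'$,
\begin{equation}\label{KW}
\Big|\int_s^{s'}a\,d\tau\Big|^2\le(\tau(s')-\tau(s))\,(s'-s).
\end{equation}

To prove this, partition $[s,s']$ by points $s_k$. Put $t_k=\tau(s_k)$, and write $\Delta_kF=F_{s_{k+1}}-F_{s_k}$, $\Delta_kb=b_{t_{k+1}}-b_{t_k}$ and $\Delta_kt=t_{k+1}-t_k$. Apply (\ref{ibp}) to $F_{s_{k+1}}$ and to bounded $\F_{t_k}$-measurable multiples of $v_t=(t\wedge t_{k+1}-t_k)_+\pt_te$. The part of $\Div v$ after time $t_{k+1}$ contributes nothing, and we get
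\[ \E\{\Delta_kF\,\Delta_kb\,|\,\F_{t_k}\}=\Delta_kt\;\E\{a_{s_{k+1}}|\F_{t_k}\}+O((\Delta_kt)^{3/2}). \]
As the mesh tends to $0$, the sum of the right sides tends to $\int_s^{s'}a\,d\tau$ in $L^1$. Since $F$ is bounded and continuous,
\[ \sum_k\E|\Delta_kF\,\Delta_kb|^2\le CT\max_k\|\Delta_kF\|^2_{L^4}\to0 . \]
By orthogonality of martingale differences, $\sum\Delta_kF\,\Delta_kb\to\int_s^{s'}a\,d\tau$ in probability. For a unit vector $e$ we have $\sum\langle e,\Delta_kb\rangle^2\to\tau(s')-\tau(s)$. Since $\Phi_*\mu\ll\nu$, we also have $\sum(\Delta_kF)^2\to\int_s^{s'}|df(\gamma^j_t)|^2dt\le s'-s$ in probability. Cauchy-Schwarz and continuity give (\ref{KW}).

Given $s$, we can choose $f$ and a path for which $a_s\ne0$. Then (\ref{KW}) shows that $\tau$ is Lipschitz near $s$. The same holds for $\hat\tau$. Let $s$ be a point where $\tau$ is differentiable, so that $0<\tau'(s)<\infty$. By (\ref{KW}),
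\[ |\nabla(f\circ\phi_s)|\le\tau'(s)^{-1/2}\quad\text{almost everywhere.} \]
Countably many of the functions $f$ determine the distance on $N_j$. So $\phi_s$ has a version with Lipschitz constant $\tau'(s)^{-1/2}$. Likewise its inverse $\hat\phi_{\tau(s)}$ has a version with Lipschitz constant $\tau'(s)^{1/2}$. Thus $\phi_s$ is a bijection multiplying all distances by $\tau'(s)^{-1/2}$. By the Myers-Steenrod theorem it is a smooth homothety.

It follows that $\sup|R^{N_j}|=\tau'(s)\sup|R^{M_j}|$. Both suprema are finite and non-zero, so $\tau'$ is almost everywhere constant. Hence $\tau(s)=s$. The preceding paragraph then applies at every $s$, and each $\phi_s$ is an isometry.

If $s_n\to s$, continuity of the paths gives $\phi_{s_n}(\sigma^j_s)\to\phi_s(\sigma^j_s)$ almost surely. So $\phi_{s_n}\to\phi_s$ on a dense set, and hence locally uniformly. Both sides of $\gamma^j_s=\phi_s(\sigma^j_s)$ are now continuous in $s$, and so almost surely they agree for all $s$. \qed

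\subsection{To prove Theorems \ref{T2}B and \ref{T3}.}

\begin{proof}[Proof of Theorem \ref{T2}B]
Let $p<\infty$ and fix $j\ge1$. For the functions $F(\gamma)=f(\gamma^j_T)$, with $f\in C_c^\infty(N_j)$, part A gives $|d(F\circ\Phi)|=|dF|\circ\Phi$. So (\ref{Kp}), for $\Phi$ and for $\Phi^{-1}$, gives
\[ C^{-1}\nu\le\Phi_*\mu\le C\nu . \]

Let $p_\delta$ be the heat kernel of $N_j$. Take times $t_i=t+i\delta$ in $(0,T]$ and put $k_i=\phi_{t_{i+1}}\phi_{t_i}^{-1}$, an isometry of $N_j$. Compare the densities of $(\gamma^j_{t_0},\dots,\gamma^j_{t_n})$ under the two measures, and divide by the corresponding ratio for $\gamma^j_{t_0}$ alone. For all $n$ and all $z_0,\dots,z_n\in N_j$ we obtain
\begin{equation}\label{heat}
\sum_{i<n}\log\frac{p_\delta(k_iz_i,z_{i+1})}{p_\delta(z_i,z_{i+1})}\le2\log C .
\end{equation}
As $\delta\to0$, the function $\delta^{\dim N_j/2}e^{d(z,z')^2/2\delta}p_\delta(z,z')$ converges to a continuous positive limit, locally uniformly off the cut locus \cite{Molchanov}, \cite[Ch.~5]{Hsu}. Also $k_i\to\mathrm{id}$, locally uniformly in $t$. So if consecutive points are close, the $i$-th term of (\ref{heat}) is
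\[ \frac{d(z_i,z_{i+1})^2-d(k_iz_i,z_{i+1})^2}{2\delta}+o(1). \]

Take $n=1$, with $z_1$ at a fixed small distance from $z_0$ along the geodesic through $k_0z_0$. This gives $d(k_0z_0,z_0)=O(\delta)$, locally uniformly in $z_0$ and $t$. So $t\mapsto\phi_t\phi_T^{-1}$ is a locally Lipschitz path in the Lie group of isometries of $N_j$.

At a point $t$ of differentiability, $k_i=\exp(\delta Z+o(\delta))$ for a Killing field $Z$. Letting $\delta\to0$ in (\ref{heat}), with $n$ and the $z_i$ fixed, gives
\[ \sum_{i<n}\langle Z(z_i),\exp_{z_i}^{-1}z_{i+1}\rangle\le2\log C . \]
Suppose $Z(z)\ne0$, and take $z_i=\exp(i\varepsilon Z)z$. The terms of the sum are all equal, because the flow of $Z$ is by isometries, and they are positive for small $\varepsilon>0$. This is impossible for large $n$. So $Z=0$ and $\phi_t$ is constant. Letting $t\to0$ in $\gamma^j_t=\phi_t(\sigma^j_t)$ shows that the base points correspond.
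\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose there is an isomorphism $\Phi$. By Theorem \ref{T2}A, $\phi^j_t(x^j_0)\to y^j_0$ as $t\to0$. A limit point of the $\phi^j_t$ is then a pointed isometry from $M_j$ to $N_j$, which gives (i). If $N_0$ is trivial, $\Phi(\sigma)$ is a function of $(\sigma^1,\dots,\sigma^I)$. Since $\Phi$ is invertible, so is $\sigma^0$. But $\sigma^0$ is independent of these, so $M_0$ is trivial. By symmetry we have (ii).

Conversely, assume (i) and (ii). Use the isometry on the curved factors. On the Euclidean factors, if they are non-trivial, use the isomorphism of Wiener spaces induced by any orthogonal map between their Cameron-Martin spaces. The product map and its inverse preserve the measures. They take cylindrical functions into $\D^{\infty,1}$ and preserve $|df|$. So this is a $\D^{p,1}$-isomorphism for every $p$.
\end{proof}

\begin{thebibliography}{Elworthy-LeJan-Li}

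\bibitem[Aida]{Aida}
S.~Aida. On the irreducibility of Dirichlet forms on domains in infinite dimensional spaces. \emph{Osaka J. Math.} 37 (2000), 953--966.

\bibitem[Aida-Elworthy]{AE}
S.~Aida and K.~D. Elworthy. Differential calculus on path and loop spaces. 1. Logarithmic Sobolev inequalities on path spaces. \emph{C. R. Acad. Sci. Paris, S\'er. I} 321 (1995), 97--102.

\bibitem[Arendt et al.]{ABE}
W.~Arendt, M.~Biegert and A.~F.~M. ter Elst. Diffusion determines the manifold. \emph{J. reine angew. Math.} 667 (2012), 1--25.

\bibitem[Bismut]{Bismut}
J.-M. Bismut. Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.

\bibitem[Cruzeiro-Malliavin]{CM}
A.~B. Cruzeiro and P.~Malliavin. Renormalized differential geometry on path space: structural equation, curvature. \emph{J. Funct. Anal.} 139 (1996), 119--181.

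\bibitem[Driver1]{Driver1}
B.~K. Driver. A Cameron-Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold. \emph{J. Funct. Anal.} 110 (1992), 272--376.

\bibitem[Driver2]{Driver2}
B.~K. Driver. The Lie bracket of adapted vector fields on Wiener spaces. \emph{Appl. Math. Optim.} 39 (1999), 179--210.

\bibitem[Elworthy-LeJan-Li]{ELL}
K.~D. Elworthy, Y.~LeJan and Xue-Mei Li. \emph{On the geometry of diffusion operators and stochastic flows}. Lecture Notes in Mathematics 1720. Springer, 1999.

\bibitem[Elworthy-Li1]{EL1}
K.~D. Elworthy and Xue-Mei Li. Intertwining and the Markov uniqueness problem on path spaces. arXiv:1911.10969.

\bibitem[Elworthy-Li2]{EL2}
K.~D. Elworthy and Xue-Mei Li. It\^o maps and analysis on path spaces. \emph{Math. Z.} 257 (2007), 643--706. arXiv:math/0605089.

\bibitem[Elworthy-Li3]{EL3}
K.~D. Elworthy and Xue-Mei Li. An $L^2$ theory for differential forms on path spaces I. \emph{J. Funct. Anal.} 254 (2008), 196--245.

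\bibitem[Elworthy-Yang]{EY}
K.~D. Elworthy and Y.~Yang. The vanishing of $L^2$ harmonic one-forms on based path spaces. arXiv:1204.0120.

\bibitem[Fang-Franchi]{FF}
S.~Fang and J.~Franchi. A differentiable isomorphism between Wiener space and path group. \emph{S\'eminaire de Probabilit\'es} 31 (1997), 54--61.

\bibitem[Hsu]{Hsu}
E.~P. Hsu. \emph{Stochastic analysis on manifolds}. Amer. Math. Soc., 2002.

\bibitem[Kleiner et al.1]{KMX}
B.~Kleiner, S.~M\"uller and X.~Xie. Pansu pullback and rigidity of mappings between Carnot groups. arXiv:2004.09271.

\bibitem[Kleiner et al.2]{KMSX}
B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi Jr. and X.~Xie. Sobolev mappings of Euclidean space and product structure. arXiv:2603.05979.

\bibitem[Kobayashi-Nomizu]{KN}
S.~Kobayashi and K.~Nomizu. \emph{Foundations of differential geometry}, Vol.~I. Interscience, 1963.

\bibitem[XD-Li]{XDLi}
Xiang-Dong Li. Sobolev spaces and capacities theory on path spaces over a compact Riemannian manifold. \emph{Probab. Theory Related Fields} 125 (2003), 96--134.

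\bibitem[Molchanov]{Molchanov}
S.~A. Molchanov. Diffusion processes and Riemannian geometry. \emph{Russian Math. Surveys} 30 (1975), 1--63.

\bibitem[Pansu]{Pansu}
P.~Pansu. M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un. \emph{Ann. of Math.} 129 (1989), 1--60.

\end{thebibliography}
\end{document}
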